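\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Fav}{Fav}
\newcommand{\FavP}{\Fav_{\Phi}}

\title[Comparison theorem for generalized Favard length]{A short proof of the comparison theorem\\ for generalized Favard length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
{\L}aba, McDonald and Taylor proved that the Favard length defined by a transversal $C^2$ family of nonlinear projections is locally controlled by the classical Favard length. We prove their upper and lower bounds together in less than a page, using Taylor's formula, a remark on lengthening intervals, and one substitution. The proof gives explicit constants. It also shows that their smallness assumption and their hypothesis on the connected components of the fibers are unnecessary.
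\end{abstract}

\maketitle

\section{Introduction}

Let $I\subset\R$ be a bounded open interval, let $U\subset\R^2$ be open, and let $\Phi\in C^2(I\times U)$ be real-valued. Write $\Phi_\alpha(x)=\Phi(\alpha,x)$ and $\pi_t(x)=x_1\cos t+x_2\sin t$. The classical and generalized Favard lengths of a compact set $E\subset U$ are
\[
\Fav(E)=\int_0^\pi|\pi_t(E)|\,dt,
\qquad
\FavP(E)=\int_I|\Phi_\alpha(E)|\,d\alpha .
\]
(Measurability follows from Fubini's theorem, since $\{(\alpha,\Phi_\alpha(x)):\alpha\in I,\ x\in E\}$ is $\sigma$-compact.) We assume throughout that there are positive constants $m,M,K,a,b$ such that, on $I\times U$,
\begin{equation}\label{H}
m\le|\nabla\Phi_\alpha|\le M,\qquad
\|\nabla^2\Phi_\alpha\|\le K,\qquad
a\le\bigl|\det(\nabla\Phi_\alpha,\partial_\alpha\nabla\Phi_\alpha)\bigr|\le b .
\end{equation}
Here $\nabla$ acts in $x$ and $\|\cdot\|$ is the operator norm. These are hypotheses (2.1)--(2.3) of \cite{LMT}, with names given to the constants. Squares are closed and may have any orientation.

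\subsection*{Previous results}
The main result of {\L}aba, McDonald and Taylor is the following local comparison principle \cite[Theorems 2.2 and 2.3]{LMT}. It builds on work of Cladek, Davey and Taylor \cite{CDT}, in which the fibers are translates of one curve.

\begin{thmA}
For each compact $V\subset U$ there is $\delta_0>0$ with the following property. If $Q\subset V$ is a square of side $\delta<\delta_0$ and $E\subset Q$ is a finite union of squares of side $\delta^2$, then $\FavP(E)\lesssim\Fav(E)$, with a constant independent of $Q$, $E$ and $\delta$.
\end{thmA}

\begin{thmB}
In the same setting, suppose that the sets $Q\cap\Phi_\alpha^{-1}(y)$ have a uniformly bounded number of connected components. Let $x_0\in Q$, and let $\Theta\subset[0,2\pi]$ be an interval each of whose elements is the direction of $\nabla\Phi_\alpha(x_0)$ for some $\alpha\in I$. Then $\FavP(E)\gtrsim\int_\Theta|\pi_t(E)|\,dt$.
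\end{thmB}

The only earlier proof we know is that of \cite{LMT}. It selects intervals by the Vitali covering lemma, pulls them back to $\delta\times\delta^2$ rectangles in the plane, and estimates the images of these rectangles. It then integrates by Riemann sums, using a Lipschitz estimate for $t\mapsto|\pi_t(E)|$. For Theorem B it also analyzes the fibers by the implicit function theorem and compares their neighborhoods with preimages of intervals. Theorem A rests on five lemmas, and Theorem B on two more.

\subsection*{What is new}
We give a direct proof of one two-sided estimate that contains both theorems.

\begin{thm}\label{main}
Let $Q\subset U$ be a square of side $\delta$, let $x_0\in Q$, and let $E\subset Q$ be a finite union of squares of side $\rho$. Let $\theta:I\to\R$ be a continuous choice of the argument of $\nabla\Phi_\alpha(x_0)$, and put
\[
J=\theta(I),\qquad \lambda=1+\frac{2K\delta^2}{m\rho}.
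\]
Then $J$ is an interval of length at most $b|I|/m^2$, and
\begin{equation}\label{two-sided}
\frac{m^3}{\lambda b}\int_J|\pi_t(E)|\,dt
\;\le\;\FavP(E)\;\le\;
\frac{\lambda M^3}{a}\int_J|\pi_t(E)|\,dt .
\end{equation}
\end{thm}

When $\rho=\delta^2$, the factor $\lambda$ is the constant $1+2K/m$. We obtain Theorems A and B for every square $Q\subset U$, without $V$, $\delta_0$ or the hypothesis on components.

The simplification comes from comparing the two projections of $E$ as subsets of the line and never pulling anything back to the plane. No fibers, rectangles, covering lemmas or Riemann sums appear, and the same remark gives both inequalities.

Linearizing a projection on small squares is a standard idea. It is the stated motivation in \cite{LMT}, and it is used for entropy in \cite{HS} and \cite[Appendix A]{Sh}. The formula for $\theta'$ in Step~3 also appears in \cite[Lemma 3.3]{LMT}; we derive it in one line. No result from these papers is assumed.

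\section{The proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: lengthening intervals.}
Let $f,g:E\to\R$ be continuous, with $|f-g|\le\varepsilon$. If $g(E)$ is a finite union of closed intervals of length at least $h$, then
\begin{equation}\label{lengthen}
|f(E)|\le\Bigl(1+\frac{2\varepsilon}{h}\Bigr)|g(E)| .
\end{equation}
Indeed, the components of $g(E)$ are disjoint intervals of length at least $h$. Extending each by $\varepsilon$ at both ends multiplies its length by at most $1+2\varepsilon/h$, and the extended intervals cover $f(E)$.

\smallskip
\emph{Step 2: Taylor's formula.}
Write
\[
v(\alpha)=\nabla\Phi_\alpha(x_0)=r(\alpha)\bigl(\cos\theta(\alpha),\sin\theta(\alpha)\bigr),
\qquad m\le r(\alpha)\le M .
\]
Fix $\alpha$ and let $\ell(x)=\Phi_\alpha(x_0)+v(\alpha)\cdot(x-x_0)$. Then $|\ell(E)|=r(\alpha)\,|\pi_{\theta(\alpha)}(E)|$, and
\[
|\Phi_\alpha(x)-\ell(x)|\le\tfrac12K|x-x_0|^2\le K\delta^2\qquad(x\in Q).
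\]
Both $g=\ell$ and $g=\Phi_\alpha$ map each square of $E$ onto an interval of length at least $m\rho$. To see this, follow the $C^1$ unit vector field $\nabla g/|\nabla g|$ from the center of the square, forwards and backwards, for time $\rho/2$. The path stays in the inscribed disc, and $g$ increases along it at rate $|\nabla g|\ge m$. We may therefore apply \eqref{lengthen} in both directions, with $\varepsilon=K\delta^2$ and $h=m\rho$:
\begin{equation}\label{pointwise}
\lambda^{-1}\,r(\alpha)\,|\pi_{\theta(\alpha)}(E)|
\;\le\;|\Phi_\alpha(E)|\;\le\;
\lambda\,r(\alpha)\,|\pi_{\theta(\alpha)}(E)| .
\end{equation}

\smallskip
\emph{Step 3: substitution.}
Since $v$ is $C^1$ and does not vanish, $r$ and $\theta$ are $C^1$. Differentiating the polar form of $v$ gives $\det(v,v')=r^2\theta'$. By \eqref{H},
\[
0<|\theta'|\le\frac{b}{m^2},
\qquad
\frac{m^3}{b}\le\frac{r}{|\theta'|}\le\frac{M^3}{a}.
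\]
So $\theta$ is a diffeomorphism of $I$ onto an interval $J$ of length at most $b|I|/m^2$. Integrating \eqref{pointwise} over $I$ and substituting $t=\theta(\alpha)$ gives \eqref{two-sided}.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
The function $p(t)=|\pi_t(E)|$ has period $\pi$, and its integral over a period is $\Fav(E)$. Hence Theorem \ref{main} gives
\begin{equation}\label{upper}
\FavP(E)\le\frac{\lambda M^3}{a}\Bigl\lceil\frac{b|I|}{\pi m^2}\Bigr\rceil\Fav(E).
\end{equation}
With $\rho=\delta^2$, this is Theorem A. In Theorem B, each residue class modulo $\pi$ that meets $\Theta$ also meets $J$, and almost every class meets $\Theta$ at most twice. Thus
\[
\int_\Theta p\le2\int_Jp\le\frac{2\lambda b}{m^3}\,\FavP(E).\qedhere
\]
\end{proof}

\begin{rmk}
For $\psi\in C^2(\R)$, the family $\Phi_\alpha(x)=x_2+\alpha x_1+\psi(x_1)$ satisfies \eqref{H} with $I=(-1,1)$ and $U=(-1,1)^2$. Let $Q=[0,\delta]^2$, where $0<\delta<1$, and let $x_0=0$.

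If $\psi(s)=s^5\sin(1/s)$, then $Q\cap\Phi_0^{-1}(0)$ has infinitely many components. So the hypothesis removed from Theorem B does not follow from the others.

If $\psi(s)=s^2$ and $E=[0,\delta]\times[0,\rho]$ with $\rho\le\delta$, then $|\Phi_0(E)|=(1+\delta^2/\rho)\,|\pi_{\pi/2}(E)|$. So the factor $\lambda$ in the upper bound of \eqref{pointwise} has the right order.
\end{rmk}

\section{The global comparison}

The proof of the local principle is complete. For completeness we also prove its global consequences \cite[Theorems 2.4 and 2.6]{LMT}; the ideas in this section are not new. The upper bounds use the half-scale decomposition of \cite{CDT,LMT}. The lower bound is the energy argument of Mattila \cite{Mat} and Bongers and Taylor \cite{BT}, with transversality checked as in \cite{LMT}. Implicit constants are independent of $n$.

Let $L\ge2$ and $\Lambda_i(x)=L^{-1}x+z_i$ for $1\le i\le L$. Let $F$ be the nonempty compact set with $F=\bigcup_i\Lambda_i(F)$. Assume that this union is disjoint (strong separation) and that $F\subset U$. Put $E_0=[0,1]^2$ and $E_n=\bigcup_i\Lambda_i(E_{n-1})$.

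\begin{cor}\label{global}
For all $n\ge1$ such that $E_n\subset U$, and in particular for all large $n$,
\[
\frac1n\lesssim\FavP(E_n)\lesssim\Fav(E_{\lfloor n/2\rfloor}).
\]
\end{cor}

\begin{proof}
All three quantities are positive and finite, so we may assume that $n$ is large. Choose $R\ge1$ so that every $\Lambda_i$ maps $Q_0=[-R,R]^2$ into itself. Then $Q_0$ contains $F$ and every $E_k$. For a word $w=w_1\dots w_j$, write $\Lambda_w=\Lambda_{w_1}\circ\dots\circ\Lambda_{w_j}$. The square $Q_w=\Lambda_w(Q_0)$ has side $2RL^{-|w|}$ and meets $F$, so it lies in $U$ when $|w|$ is large.

\smallskip
\emph{Upper bound.}
Let $k=\lfloor n/2\rfloor$. The set $E_n$ is the union of the $L^{n-k}$ sets $\Lambda_w(E_k)\subset Q_w$ with $|w|=n-k$. Estimate \eqref{upper} applies to each of them with $\delta=2RL^{k-n}$ and $\rho=L^{-n}$, so that $\delta^2/\rho\le4R^2$. By subadditivity of $\FavP$ and scaling of $\Fav$,
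\[
\FavP(E_n)\lesssim\sum_{|w|=n-k}\Fav(\Lambda_w(E_k))=\Fav(E_k).
\]

\smallskip
\emph{Lower bound.}
Fix $(\alpha_0,z)\in I\times F$, and let $v_0,v_1$ be the values of $\nabla\Phi_\alpha$ and $\partial_\alpha\nabla\Phi_\alpha$ there. They are linearly independent, so there is $c>0$ with $\max(|u\cdot v_0|,|u\cdot v_1|)\ge2c$ for every unit vector $u$. Choose an interval $I'\subset I$ around $\alpha_0$ and a disc $B\subset U$ around $z$ on which these two fields stay within $c$ of $v_0$ and $v_1$.

For distinct $x,y\in B$, put $u=(x-y)/|x-y|$ and $H(\alpha)=(\Phi_\alpha(x)-\Phi_\alpha(y))/|x-y|$. Then $H$ and $H'$ are the averages of $u\cdot\nabla\Phi_\alpha$ and $u\cdot\partial_\alpha\nabla\Phi_\alpha$ over the segment $[y,x]$. So either $|H|\ge c$ throughout $I'$, or $|H'|\ge c$ throughout $I'$. In both cases
\begin{equation}\label{transversal}
\bigl|\{\alpha\in I':|\Phi_\alpha(x)-\Phi_\alpha(y)|\le s\}\bigr|\lesssim\frac{s}{|x-y|}\qquad(s>0).
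\end{equation}

Fix a word $\sigma$ with $Q_\sigma\subset B$, and let $W$ be the set of words of length $n$ beginning with $\sigma$. For $w\in W$, the interval $T_w(\alpha)=\Phi_\alpha(\Lambda_w(E_0))$ has length comparable to $L^{-n}$, by Step~2 and \eqref{H}. It lies within $O(L^{-n})$ of $\Phi_\alpha(\Lambda_wz)$. If distinct $w,w'\in W$ have a longest common prefix of length $j$, then $|\Lambda_wz-\Lambda_{w'}z|\gtrsim L^{-j}$ by strong separation. Hence \eqref{transversal} gives
\[
\int_{I'}|T_w(\alpha)\cap T_{w'}(\alpha)|\,d\alpha\lesssim L^{j-2n}.
\]
This also holds for $w=w'$, with $j=n$. At most $L^{2n-j}$ pairs correspond to each $j$. So the function $N(\alpha,s)=\sum_{w\in W}\mathbf 1_{T_w(\alpha)}(s)$ on $I'\times\R$ satisfies $\iint N^2\lesssim n+1$. Also $\iint N\gtrsim1$, since $W$ has $L^{n-|\sigma|}$ elements. Finally, $N(\alpha,s)=0$ unless $s\in\Phi_\alpha(E_n)$, so the Cauchy--Schwarz inequality gives
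\[
\FavP(E_n)\ge\frac{\bigl(\iint N\bigr)^2}{\iint N^2}\gtrsim\frac1n.\qedhere
\]
\end{proof}

Now let $S_0=[0,1]^2\subset U$. Form $S_n$ by dividing each square of $S_{n-1}$ into an $L\times L$ grid and keeping $L$ of the grid squares. The choices in different squares and at different stages are independent and have a common distribution, which need not be uniform.

\begin{cor}
$\mathbb E\,\FavP(S_n)\lesssim\mathbb E\,\Fav(S_{\lfloor n/2\rfloor})$.
\end{cor}

\begin{proof}
Let $k=\lfloor n/2\rfloor$ and condition on the first $n-k$ stages. The part of $S_n$ descending from any one of the $L^{n-k}$ squares of $S_{n-k}$ is distributed as a translate of $L^{k-n}S_k$. Apply \eqref{upper} to each part, with $\delta^2/\rho=L^{2k-n}\le1$. Then sum and take expectations.
\end{proof}

The applications to unions of circles and level curves in \cite[Section 6]{LMT} use the comparison principle only through the upper bound of Corollary \ref{global}, so they too can be based on the proof given here.

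\end{document}
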